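\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact structures and proximity effects of superfluid--normal interfaces in population-imbalanced one-dimensional Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By expressing the grand potential through the Andreev reflection amplitude, we solve exactly the self-consistent Bogoliubov--de~Gennes problem of a one-dimensional Fermi gas whose pairing interaction is switched off on a half-line. The solution holds at zero temperature in the weak-coupling (Andreev) limit, for any spin-polarization field. It covers both the BCS--normal and the Fulde--Ferrell--Larkin--Ovchinnikov (FFLO)--normal interfaces. The Andreev reflection probability is a ratio of two logarithms, and a sum rule with nonnegative terms proves that the solution is the unique ground state up to a global phase. Throughout the BCS phase, the order parameter rises monotonically from zero to its bulk value. Thus the buffer FFLO phase recently inferred from simulations does not form in this limit. The oscillating pair correlation attributed to it is a proximity tail, whose amplitude and phase we determine. At the FFLO--normal interface, the wave number of the tail always exceeds that of the FFLO order parameter.
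\end{abstract}

\maketitle

\section{Introduction}

A spin-polarization field turns a one-dimensional (1D) BCS superfluid into the Fulde--Ferrell--Larkin--Ovchinnikov (FFLO) phase~\cite{FFLO}, in which the excess fermions sit at the nodes of the order parameter. For uniform parameters and weak coupling, the Bogoliubov--de~Gennes (BdG) equation has an exact self-consistent solution describing this phase as a soliton lattice~\cite{Lattice,Thies,Lutchyn}. Complex and multisoliton solutions of the uniform system are also known~\cite{Kinks}.

Much less is known exactly when a superfluid meets a normal gas. Analytic treatments usually replace the order parameter by a step~\cite{Falk,BTK} or work near the critical temperature~\cite{deGennes}. They show that the pair correlation leaks into the normal region and oscillates there if that region is polarized~\cite{SF}. The self-consistent ground state has been studied by iteration or numerically~\cite{McMillan,Sols,Halterman,Barsic,Piselli,PC}, and Ref.~\cite{Barsic} stresses the lack of an analytic solution. Recent progress for box potentials concerns hard walls near the critical temperature~\cite{Patton}. We know of no exact self-consistent ground state of the transparent superfluid--normal interface, even for equal populations.

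Parajuli, Gagnon, and Chien~\cite{PGC} recently simulated such interfaces in population-imbalanced 1D gases at selected parameters. They found that the pair correlation of an FFLO region enters the normal region with the FFLO momentum. They also found oscillations next to a BCS region and concluded that a buffer FFLO phase emerges between the BCS and normal phases.

Here we solve both interfaces exactly in the weak-coupling limit, at every field. We obtain the Andreev amplitude in closed form and prove that it belongs to the unique ground state. We then show that the BCS--normal interface has no buffer FFLO phase, and that the two momenta at the FFLO--normal interface are different.

We remark that varying the energy with respect to scattering data is an idea of Dashen, Hasslacher, and Neveu~\cite{DHN}. For a uniform interaction it leads to reflectionless profiles. An order parameter confined to a half-line cannot be reflectionless, because its reflection amplitude is analytic in a half-plane. We treat this constraint with a sum rule in the spirit of Refs.~\cite{SW,KS}. The spatial profile is analyzed with trace formulas of the type introduced in Ref.~\cite{DT}.

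Sec.~\ref{Sec:Theory} defines the model and collects the known results that we use. Sec.~\ref{Sec:Results} presents the ground state, derives the sum rule, and discusses the two interfaces. Sec.~\ref{Sec:Implications} covers measurable consequences and limitations, and Sec.~\ref{Sec:Conclusion} concludes. The Appendices prove the convergence to the bulk and the monotonicity of the profile.

\section{Theoretical background}\label{Sec:Theory}

\subsection{Two-component fermions with a pairing step}

We use the mean-field model of Ref.~\cite{PGC} on an infinite line. The chemical potentials are $\mu_{\uparrow,\downarrow}=\mu\pm h$ with $h\ge0$. The contact interaction equals $g<0$ for $x>0$ and vanishes for $x<0$. The order parameter is $\Delta(x)=|g(x)|F(x)$, where $F$ is the pair correlation function.

At weak coupling the dispersion is linearized about the Fermi points~\cite{Andreev}. With a frequency cutoff $\Lambda$, the BCS gap is $\Delta_0=2\Lambda e^{-\pi\hbar v_F/|g|}$. We take $\Lambda\to\infty$ at fixed $\Delta_0$ and set $\hbar=v_F=\Delta_0=1$. After a constant phase is absorbed into $v$, the BdG equation reads
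\begin{equation}\label{BdG}
u'=-\omega u-\Delta v,\qquad v'=\omega v-\Delta^*u .
\end{equation}
Real energies, measured from $\mu$, correspond to $\omega=iE$. The field only shifts the Matsubara frequencies by $\pm ih$.

For $\re\omega>0$, let $(u,v)$ be the solution that decays as $x\to\infty$. Since
\begin{equation}\label{flux}
(|u|^2-|v|^2)'=-2\re\omega\,(|u|^2+|v|^2),
\end{equation}
the ratio $\rho=v/u$ satisfies $|\rho|<1$. It obeys
\begin{equation}\label{Riccati}
\rho'=2\omega\rho-\Delta^*+\Delta\rho^2,\qquad u'/u=-\omega-\Delta\rho .
\end{equation}
The Andreev amplitude is the analytic function $r(\omega)=\rho(0,\omega)$. The Andreev reflection probability is $R(E)=|r(iE)|^2$.

\subsection{Bulk phases and characteristic energies}

The bulk states are known~\cite{Lattice,Thies,Lutchyn}. For $h\le h_c=2/\pi$ the bulk is the BCS state $\Delta_b=1$, and we set $(a,b)=(0,1)$. For $h>h_c$ it is the FFLO state
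\begin{equation}\label{lattice}
\Delta_b(x)=(b-a)\,\mathrm{sn}\big((a+b)x,k\big),\qquad k=\frac{b-a}{b+a},
\end{equation}
where $k$ is the elliptic modulus and $0<a<b$ are fixed by
\begin{equation}\label{ab}
b^2-a^2=1,\qquad h=\frac2\pi\int_0^{\pi/2}\sqrt{a^2+\sin^2\beta}\,d\beta .
\end{equation}
In both phases, the bands $\mathcal B$ consist of $|E|>b$ and $|E|<a$. Their complement forms the gaps $\mathcal G$, which contain $\pm h$. Writing the radicand in Eq.~\eqref{ab} as $a^2\cos^2\beta+b^2\sin^2\beta$ and using the concavity of the square root gives
\begin{equation}\label{hbounds}
\tfrac12(a+b)<h<\sqrt{\tfrac12(a^2+b^2)} .
\end{equation}
The upper bound also holds in the BCS phase.

\subsection{Grand potential of the interface}

We call a complex profile on $x>0$ \emph{admissible} if it is locally square integrable and approaches some bulk state $e^{i\gamma}\Delta_b(x-x_0)$ exponentially fast. This allows buffer regions of any finite width, with any number of nodes or phase twists.

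Consider admissible profiles $\Delta$ and $\Delta_*$ with the same asymptote. Normalize their decaying solutions to the same Bloch solution at infinity. Then $f(\omega)=u(0,\omega)/u_*(0,\omega)$ is the ratio of their BdG determinants, and the difference of the grand potentials is~\cite{Kosztin}
\begin{equation}\label{Omega}
\delta\Omega=\frac1\pi\lim_{\Lambda\to\infty}\Big[Q\ln2\Lambda-\sum_\pm\int_0^\Lambda\ln|f(\omega\pm ih)|\,d\omega\Big],
\qquad Q=\int_0^\infty(|\Delta|^2-|\Delta_*|^2)\,dx .
\end{equation}
The gap equation is the stationarity condition of this functional.

By the usual Volterra iteration, $f$ and $r$ are continuous for $\re\omega\ge0$, and $f\to1$ at infinity. The function $f$ has no zeros there because $|v|\le|u|$. Eq.~\eqref{Riccati} gives $\ln f=\int(\Delta\rho-\Delta_*\rho_*)dx$ and $2\omega\rho\to\Delta^*$ for large $\omega$. Hence
\begin{equation}\label{largew}
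\ln f(\omega)=Q/(2\omega)+o(1/\omega),\qquad\omega\to+\infty .
\end{equation}

If the asymptotes differ, we align them by a constant phase and a shift $\Delta(x)\to\Delta(x-d)$ with $d\ge0$. The shift converts a length $d$ of superfluid into normal gas. The difference of the interface energies is therefore
\begin{equation}\label{sigma}
\delta\sigma=\delta\Omega-e_cd,
\end{equation}
where $\delta\Omega$ refers to the shifted profile and $e_c$ is the bulk condensation energy per unit length.

\subsection{Reconstruction from the Andreev amplitude}\label{Sec:Inverse}

We need two mathematical results. The first is the inverse spectral theorem for Eq.~\eqref{BdG}, which goes back to Krein~\cite{Denisov,Sakhnovich}. A locally square-integrable $\Delta$ is uniquely determined by $r$. Conversely, suppose that $|r|\le1$ for $\re\omega>0$ and
\begin{equation}\label{Afun}
r(\omega)=\int_0^\infty\mathcal A(y)e^{-2\omega y}dy,\qquad\mathcal A\in L^2 .
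\end{equation}
Suppose also that convolution with $\mathcal A$ has norm below one on $L^2(0,L)$ for every $L$. Then $r$ is the Andreev amplitude of a locally square-integrable $\Delta$. This profile is found from linear integral equations and depends continuously on $\mathcal A$ in $L^2(0,L)$~\cite{MP}.

The second result is the factorization of a bounded analytic function into an outer factor and an inner factor $I$~\cite{Garnett}. The outer factor has no zeros, and the logarithm of its modulus is the Poisson integral of $\ln|r(iE)|$. The inner factor has modulus one on the imaginary axis. It contains the zeros of $r$ and factors such as the delay $e^{-2\omega d}$. It is analytic wherever $r$ is continuous and nonzero on that axis. There the phase $\vartheta(E)=-\arg I(iE)$ satisfies $\vartheta'>0$, unless $I$ is constant.

\section{Results}\label{Sec:Results}

\subsection{Ground state of the interface}

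Define
\begin{equation}\label{DP}
D(E)=\ln\Big(2\sqrt{|E^2-h^2|}\Big),\qquad
P(E)=\ln\Big(\sqrt{|E^2-a^2|}+\sqrt{|E^2-b^2|}\Big).
\end{equation}
Our main result is that, \emph{for every $h\ge0$, the interface energy has a unique minimizer $\Delta_*$ among admissible profiles, up to a constant phase. Its Andreev reflection probability is one in the gaps and}
\begin{equation}\label{Rstar}
R_*(E)=\frac{D(E)-P(E)}{D(E)+P(E)}
\end{equation}
\emph{in the bands. Its Andreev amplitude is}
\begin{equation}\label{rstar}
r_*(\omega)=\exp\bigg[\frac\omega\pi\int_{\mathcal B,\,E>0}\frac{\ln R_*(E)}{E^2+\omega^2}\,dE\bigg].
\end{equation}

We first construct $\Delta_*$. In the bands $P>0$, since one of its radicands exceeds one. We also have $D>P$. For $|E|>b$, Eq.~\eqref{hbounds} gives $e^{2P}\le4E^2-2(a^2+b^2)<e^{2D}$. For $|E|<a$, the concavity of $y\mapsto\sqrt{y^2-E^2}$ gives $e^{2P}\le(a+b)^2-4E^2<e^{2D}$. Thus $0<R_*<1$, and at large energy
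\begin{equation}\label{Rlarge}
R_*\simeq\frac{a^2+b^2-2h^2}{8E^2\ln|E|}.
\end{equation}

Eq.~\eqref{rstar} is the outer function with modulus $\sqrt{R_*}$. It is square integrable on the imaginary axis, so it has the form~\eqref{Afun}. The convolution on $L^2(0,L)$ is compact and has norm at most one. Norm one would require a nonzero function of compact support whose Fourier transform vanishes on the bands, which is impossible. Sec.~\ref{Sec:Inverse} therefore provides a unique profile $\Delta_*$. It is real because $r_*(\omega^*)=r_*(\omega)^*$. Appendix~\ref{App:Bulk} proves that it is admissible.

Minimality follows from a sum rule. For every admissible $\Delta$, with reflection probability $R$ and inner phase $\vartheta$,
\begin{equation}\label{sumrule}
\delta\sigma=\frac1{2\pi^2}\int_{\mathcal B}(D+P)\Big[R_*\ln\frac{R_*}{R}+(1-R_*)\ln\frac{1-R_*}{1-R}\Big]dE
+\frac1{2\pi}\int_{\mathcal G}\varepsilon\,\vartheta'\,dE,
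\end{equation}
where, with $\Theta$ the unit step function,
\begin{equation}\label{eps}
\varepsilon(E)=\int_{|E|}^b\Big[\Theta(y-h)-\frac2\pi\arcsin\sqrt{y^2-a^2}\Big]dy .
\end{equation}

The bracket in Eq.~\eqref{sumrule} is a relative entropy, which is positive unless $R=R_*$. The function $\varepsilon$ increases on $(a,h)$, decreases on $(h,b)$, and vanishes at $b$. Integration by parts gives
\begin{equation}
\varepsilon(a)=\frac2\pi\int_0^{\pi/2}\sqrt{a^2+\sin^2\beta}\,d\beta-h .
\end{equation}
This is zero in the FFLO phase and $h_c-h\ge0$ in the BCS phase. Hence $\varepsilon>0$ for $a<|E|<b$, and $\delta\sigma\ge0$. Equality requires $R=R_*$ and a constant inner factor. Then $r$ equals $r_*$ up to a constant phase, and the same holds for $\Delta$ and $\Delta_*$. Being the minimizer, $\Delta_*$ is self-consistent.

\subsection{Derivation of the sum rule}

We start with a profile that has the same asymptote as $\Delta_*$. In the bands $|u|^2-|v|^2$ is independent of $x$, so
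\begin{equation}\label{fband}
|f|^2=\frac{1-R_*}{1-R}\qquad(E\in\mathcal B).
\end{equation}
In the gaps, $(v^*,u^*)$ is also a decaying solution. We may thus choose $v=u^*$ for both profiles, which gives
\begin{equation}\label{fgap}
G\equiv f^2r/r_*=|f|^2\qquad(E\in\mathcal G).
\end{equation}

The bounded harmonic function $\ln|f|$ is the Poisson integral
\begin{equation}
\ln|f(\omega)|=\frac1\pi\int_{\mathbb R}\re\frac1{\omega-iE}\,\ln|f(iE)|\,dE .
\end{equation}
By Eqs.~\eqref{Rlarge} and \eqref{fband}, the negative part of $\ln|f(iE)|$ is $O(E^{-2})$. Monotone convergence and Eq.~\eqref{largew} then give $Q=(2/\pi)\int\ln|f(iE)|dE$. Inserting both expressions into Eq.~\eqref{Omega} yields
\begin{equation}\label{OmegaD}
\delta\Omega=\lim_{\Lambda\to\infty}\int_{\mathbb R}\Big[2D-\frac12\sum_\pm\ln\Big(1+\frac{(E\pm h)^2}{\Lambda^2}\Big)\Big]\ln|f|\,\frac{dE}{\pi^2}
=\frac2{\pi^2}\int_{\mathbb R}D\ln|f|\,dE .
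\end{equation}
The last step again uses monotone convergence, and the value $+\infty$ is allowed.

To eliminate the integral over the gaps, we introduce
\begin{equation}\label{lambda}
\lambda(\omega)=\ln\frac{2\sqrt{\omega^2+h^2}}{\sqrt{\omega^2+a^2}+\sqrt{\omega^2+b^2}} .
\end{equation}
This function is analytic for $\re\omega>0$ and is $O(\omega^{-2})$ at infinity. Using $b^2-a^2=1$, its boundary values are
\begin{equation}\label{lambdab}
\lambda(iE)=D-P\quad(E\in\mathcal B),\qquad
\lambda(iE)=D-\frac{i\pi}2\varepsilon'\quad(E\in\mathcal G).
\end{equation}
Since $f$ and $r_*$ are outer, $G=IO$, where $I$ is the inner factor of $r$ and $O$ is outer. The antisymmetry of the Hilbert transform gives
\begin{equation}\label{Hilbert}
\int_{\mathbb R}\re\lambda\,\ln|O|\,dE=\int_{\mathbb R}\im\lambda\,\arg O\,dE .
\end{equation}
It applies because $\im\lambda$ is bounded, compactly supported, and odd, while $\ln|O|$ is bounded near the gaps and integrable with weight $(1+E^2)^{-1}$.

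By Eq.~\eqref{fgap}, $\arg O-\vartheta$ is constant in each gap. Moreover, $\varepsilon$ vanishes at both ends of each gap. The right side of Eq.~\eqref{Hilbert} thus equals $(\pi/2)\int_{\mathcal G}\varepsilon\vartheta'dE$, and
\begin{equation}
\int_{\mathcal G}2D\ln|f|\,dE=\frac\pi2\int_{\mathcal G}\varepsilon\vartheta'dE-\int_{\mathcal B}(D-P)\Big(2\ln|f|+\frac12\ln\frac R{R_*}\Big)dE .
\end{equation}
Substituting this into Eq.~\eqref{OmegaD} and using Eq.~\eqref{fband}, we find
\begin{equation}\label{aligned}
\delta\Omega=\frac1{2\pi^2}\int_{\mathcal B}\Big[(D-P)\ln\frac{R_*}R+2P\ln\frac{1-R_*}{1-R}\Big]dE+\frac1{2\pi}\int_{\mathcal G}\varepsilon\vartheta'dE .
\end{equation}
This is Eq.~\eqref{sumrule}, because $D-P=(D+P)R_*$ and $2P=(D+P)(1-R_*)$.

Finally we allow different asymptotes. A shift by $d$ multiplies $r$ by $e^{-2\omega d}$, so it leaves $R$ unchanged and adds $2d$ to $\vartheta'$. Shifting $\Delta_*$ itself by one bulk period $\ell$ costs $e_c\ell$. Eq.~\eqref{aligned} then shows that $e_c=\pi^{-1}\int_{\mathcal G}\varepsilon\,dE$. The contribution of any shift therefore cancels in Eq.~\eqref{sigma}, which completes the proof.

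Two known quantities provide checks in the BCS phase. The last integral gives $e_c=(1-2h^2)/(2\pi)$, the BCS condensation energy in a field. Also, $\varepsilon(0)=2/\pi-h$ is the energy of an isolated kink holding one excess fermion.

\subsection{Proximity effect between FFLO and normal phases}\label{Sec:FN}

For $h>h_c$, the bulk lattice can slide at no cost. The uniqueness of $\Delta_*$ shows that the interface fixes the positions of all its nodes.

To find the pair correlation in the normal region, add a small real pairing field $\delta\Delta$ at $x<0$. By Eq.~\eqref{Riccati}, it changes $\ln f$ by $\int\delta\Delta\,r_*e^{-2\omega|x|}dx$. The fermionic energy changes by $-2\int F\delta\Delta\,dx$, so
\begin{equation}
F(x)=\frac1\pi\re\int_0^\infty r_*(\omega+ih)\,e^{-2(\omega+ih)|x|}d\omega,\qquad x<0 .
\end{equation}
Since $h$ lies in a gap, $r_*$ is analytic at $ih$ and has modulus one there. Integration by parts gives, for every $h$,
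\begin{equation}\label{tail}
F(x)=\frac{\cos(2h|x|+\varphi_h)}{2\pi|x|}+O(x^{-2}),\qquad
\varphi_h=-\frac h\pi\int_{\mathcal B,\,E>0}\frac{\ln R_*(E)}{E^2-h^2}\,dE .
\end{equation}
A damped oscillation is familiar from superconductor--ferromagnet contacts~\cite{SF,Halterman}. Here the whole function $F(x)$, including the phase $\varphi_h$, is fixed self-consistently.

The tail has wave number $q_N=2h$, the Fermi momentum mismatch of the \emph{normal} gas. In terms of the complete elliptic integral $K$, the wave number of the lattice~\eqref{lattice} is
\begin{equation}
q_{\rm FFLO}=\frac{\pi(a+b)}{2K(k)}<a+b<q_N .
\end{equation}
Thus the normal region does not inherit the FFLO momentum. The ratio $q_N/q_{\rm FFLO}$ diverges as $h\to h_c^+$, but it is only about $1.03$ at $h=\Delta_0$.

\subsection{Proximity effect between BCS and normal phases}

For $h\le2\Delta_0/\pi$ and $E>\Delta_0$, restoring units in Eq.~\eqref{Rstar} gives
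\begin{equation}\label{RBCS}
R_*(E)=\frac{\ln\big(2\sqrt{E^2-h^2}/\Delta_0\big)-\arccosh(E/\Delta_0)}{\ln\big(2\sqrt{E^2-h^2}/\Delta_0\big)+\arccosh(E/\Delta_0)} .
\end{equation}
This replaces the step-model result $R=e^{-2\arccosh(E/\Delta_0)}$~\cite{BTK}.

Appendix~\ref{App:Mono} proves that, \emph{for all $0\le h\le2\Delta_0/\pi$, the order parameter increases strictly from $\Delta_*(0^+)=0$ to $\Delta_0$.} Near the interface,
\begin{equation}\label{edge}
\Delta_*(x)\simeq\sqrt{\frac{\Delta_0^2-2h^2}{2\ln(\xi/x)}},\qquad x\ll\xi=\frac{\hbar v_F}{\Delta_0}.
\end{equation}
The profile has no node and no oscillation, even at the bulk transition. By Eq.~\eqref{sumrule}, inserting an FFLO region of any finite width raises the energy. Hence there is no buffer FFLO phase.

Nevertheless, Eq.~\eqref{tail} shows that $F(x)$ oscillates on the normal side for every $h>0$. The finite-momentum peak from which Ref.~\cite{PGC} inferred a buffer therefore occurs without one.

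\section{Implications}\label{Sec:Implications}

At weak coupling, the dimensionless interaction $\tilde g$ of Ref.~\cite{PGC} corresponds to $\Delta_0\approx8E_Fe^{-2\pi/\tilde g}$, or about $0.35E_F$ for $\tilde g=2$. The BCS--normal and FFLO--normal examples of that work then have $h/\Delta_0\approx0.4$ and $1.0$. At the second value the two wave numbers of Sec.~\ref{Sec:FN} nearly coincide, which is consistent with the common peak reported there. They should be easier to separate closer to $h_c$.

The origin of the oscillation can also be tested directly. A different field $h_N$ in the region $x<0$ only multiplies $u$ and $v$ by phase factors. It changes the wave number of the tail to $2h_N$ and leaves $\Delta_*$ unchanged. The oscillation therefore survives even if the superfluid feels no field at all.

Eq.~\eqref{RBCS} differs substantially from the step model. At $E=1.5\Delta_0$, the step model gives $0.146$ at every field. Eq.~\eqref{RBCS} gives $0.066$ at $h=0$ and $0.025$ at $h=0.6\Delta_0$. Spatial control of interactions~\cite{Arunkumar} combined with atomic transport measurements~\cite{Krinner} may give access to this difference.

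Our results are exact within zero-temperature mean-field theory with a linearized dispersion. They omit the quantum fluctuations that remove long-range order in a strictly 1D gas. They also omit Hartree shifts, corrections in $\Delta_0/E_F$ and $h/E_F$, and structure on the scale $1/k_F$, where Eq.~\eqref{edge} is cut off. Stronger coupling, the FFLO--BCS junctions of Ref.~\cite{PGC}, and hard walls, which can favor modulated pairing~\cite{Barkman}, are not covered by our proof.

\section{Conclusion}\label{Sec:Conclusion}

We have obtained the exact self-consistent ground state of the weak-coupling 1D superfluid--normal interface at every spin-polarization field. The excess energy of any competing profile is a weighted relative entropy of reflection probabilities plus a nonnegative contribution from the gaps. The BCS--normal interface is monotonic and has no buffer FFLO phase, while the FFLO--normal interface pins the soliton lattice. In both cases, the pair correlation in the normal gas oscillates at that gas's own Fermi momentum mismatch.

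\appendix

\section{Approach to the bulk phases}\label{App:Bulk}

In both appendices $\Delta$, $r$, and $R$ denote $\Delta_*$, $r_*$, and $R_*$, and $c,C$ denote positive constants. We show that $\Delta$ obeys the differential equation of the bulk state with an exponentially small source.

\subsection{Trace formulas}

Eq.~\eqref{rstar} defines $r$ on the plane cut along $i\mathcal B$, with $r(-\omega)=1/r(\omega)$. By Eq.~\eqref{Rlarge}, both $r$ and $1/r$ grow at most polynomially. Let $\psi$ and $\chi$ solve Eq.~\eqref{BdG} with $\psi(0)=(1,r)$ and $\chi(0)=(0,1)$. For any two solutions define
\begin{equation}
\psi_1\circ\psi_2=(X,Z,W)=(u_1u_2+v_1v_2,\ u_1u_2-v_1v_2,\ u_1v_2+v_1u_2).
\end{equation}
These products satisfy
\begin{equation}\label{XZW}
X'=-2\omega Z-2\Delta W,\qquad Z'=-2\omega X,\qquad W'=-2\Delta X,
\end{equation}
which conserves $W^2+Z^2-X^2$. Set $\mathbf s=\psi\circ\psi/r$ and $\mathbf t=\psi\circ\chi-\mathbf s/2$. At $x=0$,
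\begin{equation}
\mathbf s=(r+r^{-1},\ r^{-1}-r,\ 2),\qquad\mathbf t=\tfrac12(r-r^{-1},\ -r-r^{-1},\ 0).
\end{equation}
The conserved quantity equals one for $\mathbf t$. Under $\omega\to-\omega$, the components of $\mathbf t$ are (odd, even, odd), and those of $\mathbf s$ have the opposite parities.

At fixed $x$ and for $\re\omega\ge0$, Eq.~\eqref{Riccati} and Gronwall's inequality give $|\psi|\le Ce^{-x\re\omega}$ and $|\chi|\le Ce^{x\re\omega}$. Hence $\mathbf s$ and $\mathbf t$ grow at most polynomially in $\omega$. For $x>0$ and $\omega\to+\infty$, the solutions $\psi$ and $\chi$ align with $(1,0)$ and $(0,1)$ and keep unit Wronskian. Thus $\mathbf t\to(0,0,1)$.

Let $Y=\sqrt{\omega^2+1}$ in the BCS phase and $Y=\sqrt{\omega^2+a^2}\sqrt{\omega^2+b^2}$ in the FFLO phase. We continue $Y$ from $\re\omega>0$ through the gaps. It is even in the first case and odd in the second, and it changes sign across the cuts.

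Define $m=YD/P$ on the right bank of each cut. There $Y=\pm i\sinh P$ in the BCS phase and $Y=\pm\frac12\sinh2P$ in the FFLO phase. Since $Y/P$ is even in $P$, it has no branch point at the band edges. Hence $m$ extends analytically, with polynomial growth, to a neighborhood of the central cut and to wedges around the outer cuts.

The key fact is that $Y\mathbf t+m\mathbf s/2$ has no jump across the cuts. On the right bank, $m/Y=(1+R)/(1-R)$, so at $x=0$
\begin{equation}
Y\mathbf t+\frac m2\mathbf s=\frac Y{1-R}\Big(r+\frac Rr,\ \frac Rr-r,\ 1+R\Big).
\end{equation}
Passing to the left bank amounts to $(Y,r,R)\to(-Y,r/R,1/R)$, which leaves this vector unchanged. The propagator of Eq.~\eqref{XZW} is entire in $\omega$, so there is no jump at any $x$.

Choose a symmetric contour $\Gamma$ that encloses the cuts counterclockwise within the domain of $m$. It crosses the imaginary axis only inside the gaps and satisfies $|\re\omega|\ge c|\omega|$ at infinity. Consider the function equal to $Y\mathbf t+m\mathbf s/2$ inside $\Gamma$ and to $Y\mathbf t$ outside. Subtracting the Cauchy integral of its jump leaves an entire function of polynomial growth, hence a polynomial $\mathbf p$. For $x>0$ and $\omega$ outside $\Gamma$,
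\begin{equation}\label{Cauchy}
Y\mathbf t=\mathbf p+\frac1{4\pi i}\oint_\Gamma\frac{m(\zeta)\mathbf s(x,\zeta)}{\zeta-\omega}\,d\zeta .
\end{equation}
At large positive $\omega$ the last term is $-\mathbf c/\omega-\mathbf d/\omega^2+\cdots$, where
\begin{equation}
\mathbf c(x)=\frac1{4\pi i}\oint_\Gamma m\,\mathbf s\,d\zeta,\qquad
\mathbf d(x)=\frac1{4\pi i}\oint_\Gamma\zeta\,m\,\mathbf s\,d\zeta .
\end{equation}
Inserting Eq.~\eqref{Cauchy} into Eq.~\eqref{XZW} gives
\begin{equation}\label{peq}
p_X'=-2\omega p_Z-2\Delta p_W+2c_Z,\qquad p_Z'=-2\omega p_X+2c_X .
\end{equation}

In the BCS phase, parity and the limit of $\mathbf t$ force $\mathbf p=(0,z,\omega)$ and $c_Z=0$. Eq.~\eqref{peq} gives $z=-\Delta$ and the first of the relations
\begin{equation}\label{traceBCS}
\Delta'=-2c_X,\qquad1-\Delta^2=-2c_W .
\end{equation}
The second is the constant term at large $\omega$ of the identity $W^2+Z^2-X^2=Y^2$ for $Y\mathbf t$.

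In the FFLO phase, $\mathbf p=(y,z\omega,\omega^2+w)$ and $c_X=c_W=0$. Eq.~\eqref{peq} gives $z=-\Delta$, $y=\Delta'/2$, and $y'=-2\Delta w+2c_Z$. The $\omega^2$ term of the quadratic identity gives $2w=a^2+b^2-\Delta^2$. Using also its constant term, we obtain
\begin{align}
&\Delta''=2\Delta^3-2(a^2+b^2)\Delta+4c_Z,\label{traceLO}\\
&J\equiv\Delta'^2-(a^2+b^2-\Delta^2)^2+4a^2b^2=8(\Delta c_Z-d_W).\label{J}
\end{align}

\subsection{Decay of the sources}

Let $n(x,\omega)=\int_x^\infty|\psi|^2dx'$. For $\re\omega>0$, Eq.~\eqref{flux} gives $n\le e^{-2x\re\omega}/(2\re\omega)$. The left half-plane is covered by $n(x,\omega)=|r(\omega)|^2n(x,-\omega)$. Moreover, $\ln n$ is subharmonic in the cut plane, because $\psi$ is analytic there. Averaging these bounds over small disks gives $n\le Ce^{-cx}$ near any interior point of a gap. Therefore
\begin{equation}\label{decay}
\int_x^\infty(|\mathbf c|+|\mathbf d|)\,dx'\le Ce^{-cx},\qquad x\ge1 .
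\end{equation}

In the BCS phase, Eqs.~\eqref{traceBCS} and \eqref{decay} show that $\Delta\to\pm1$ exponentially. The sign is positive because $\psi(x,0)=(1,1)\exp(-\int_0^x\Delta)$ is square integrable. One contour serves for all $h\in[0,h_c]$, so the estimate is uniform in $h$.

In the FFLO phase, let $S$ be the exponentially decaying solution of $S''=4c_Z$, and set $U=\Delta-S$. Eq.~\eqref{traceLO} gives $U''/U\ge U^2$ when $|U|$ is large. An unbounded solution would thus blow up at finite $x$. Hence $\Delta$ is bounded for $x\ge1$, and so is $\Delta'$.

Now $J'=8c_Z\Delta'$, and $J$ is integrable by Eq.~\eqref{J}. Thus $J\to0$ exponentially. The set $J=0$ in the $(\Delta,\Delta')$ plane contains no equilibrium of the source-free equation. Its only bounded orbit is the lattice~\eqref{lattice}, so the trajectory approaches that orbit. In action--angle variables, the angular velocity differs from that of the orbit by $O(|J|+|c_Z|)$. Integrating gives $\Delta(x)-\Delta_b(x-x_0)=O(e^{-cx})$ for some $x_0$.

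\section{Monotonicity of the BCS--normal profile}\label{App:Mono}

\subsection{Formula for the slope}

Write $\omega=\sinh\theta$ and $h=\sin\alpha$, with $\alpha\le\alpha_c=\arcsin(2/\pi)\approx0.690$. Let $X=(u^2+v^2)/r$ be the first component of $\mathbf s$. We take the upper part of $\Gamma$ to be the line $\im\theta=\gamma\in(\alpha_c,\pi/2)$. Eq.~\eqref{traceBCS} becomes
\begin{equation}
\Delta'=-\frac1\pi\re\int_{\mathbb R+i\gamma}\frac{\cosh^2\theta}{\pi/2+i\theta}\,DX\,d\theta,\qquad
D=\tfrac12\ln[-4(\sinh^2\theta+h^2)],
\end{equation}
where $D$ is real on $\im\theta=\pi/2$.

We lower the contour to the real axis, wrapping it around the cut from $0$ to $i\alpha$. On the left and right sides of this cut, $\im D=\pm\pi/2$. For $\theta=\tau>0$, we have $D=\lambda(\sinh\tau)+\tau-i\pi/2$, and negative $\tau$ contributes equally. The result is
\begin{equation}\label{slope}
\Delta'(x)=\int_0^\alpha\frac{2\cos^2\beta}{\pi-2\beta}X(x,i\sin\beta)\,d\beta
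-\int_0^\infty\frac{4\cosh^2\tau\,\lambda(\sinh\tau)}{\pi^2+4\tau^2}X(x,\sinh\tau)\,d\tau .
\end{equation}
Here $X(x,\sinh\tau)>0$, and
\begin{equation}
\lambda(\sinh\tau)=\tfrac12\ln(1-2\eta e^{-2\tau}+e^{-4\tau}),\qquad\eta=1-2h^2>0.189 .
\end{equation}
For $h\le1/2$, $\lambda$ is negative at all $\tau>0$. In particular, $\Delta'>0$ at $h=0$. For $1/2<h\le h_c$, $\lambda$ can be positive only for $\tau<1/2$, and there $\lambda\le\ln2h<1/4$.

\subsection{Bounds at the interface}

For $E=\cosh t$ we have $P=t$ and
\begin{equation}
D-P=\tfrac12\ln(1+2\eta e^{-2t}+e^{-4t})\ge0.189\,e^{-2t},
\end{equation}
where we used $e^y\le1+y+y^2$ for $0\le y\le1$. With $t\le e^{t-1}$, this gives $1/R\le1+10.6\,te^{2t}\le5e^{3t}$.

In Eq.~\eqref{rstar}, the choice $R=e^{-2t}$ would give the step-model amplitude $e^{-\theta}$. Writing $r(i\sin\beta)=e^{-i\varphi_0}$, we therefore find, for $0<\beta\le\alpha_c$ and $\tau>0$,
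\begin{align}
0<\varphi_0&\le\tfrac32\beta+\tfrac{\ln5}\pi\artanh(\sin\beta)\le2.1\beta<\tfrac\pi2,\label{phibound}\\
-\ln r(\sinh\tau)&\le\tfrac32\tau+\tfrac{\ln5}\pi\arctan(\sinh\tau)\le2.1\tau .\label{rbound}
\end{align}
By convexity, the bound $2.1\beta$ only needs to be checked at $\beta=\alpha_c$.

Substituting $E=\omega y$ in Eq.~\eqref{rstar} and using Eq.~\eqref{Rlarge} with dominated convergence also gives
\begin{equation}\label{rlarge}
2\omega r(\omega)\simeq\sqrt{\eta/(2\ln\omega)},\qquad\omega\to+\infty .
\end{equation}

\subsection{Continuation in the field}

Let $\mathcal H$ be the set of $h\in[0,h_c]$ for which $\Delta$ is nondecreasing. It contains $0$. The function $r$ depends continuously on $h$ in $L^2$ on the imaginary axis, because its interior values and its norm do. Sec.~\ref{Sec:Inverse} and the uniform decay in Appendix~\ref{App:Bulk} then show that $\Delta-1$ is continuous in $h$ in $L^1(0,\infty)$. Thus $\mathcal H$ is closed. We now show that it is open.

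Let $h_0\in\mathcal H$. Eq.~\eqref{Riccati} gives
\begin{equation}\label{Laplace}
r(\omega)=\int_0^\infty e^{-2\omega x}\Delta\,(1-\rho^2)\,dx,
\end{equation}
and $\rho\to0$ uniformly as $\omega\to+\infty$. Hence $\Delta(0^+)=\lim2\omega r=0$, and $\Delta\ge0$. We also have
\begin{equation}\label{Xrho}
X=(\rho+\rho^{-1})\exp\Big[-\int_0^x\Delta\,(\rho+\rho^{-1})\,dx'\Big].
\end{equation}

For real $\omega>0$, differentiating Eq.~\eqref{Riccati} gives $(u^2\rho')'=-\Delta'(u^2-v^2)\le0$. Since $u^2\rho'$ vanishes at infinity, $\rho'\ge0$. Thus $r\le\rho\le1$.

For $\omega=i\sin\beta$, write $\rho=e^{-i\varphi}$, so that $\varphi'=2\Delta\sin\varphi-2\sin\beta$. The phase starts at $\varphi_0\in(0,\pi/2)$. By continuity from $\beta=0$, it tends to $\beta$ at infinity. It can cross $0$ or $\pi$ only downward, so it stays in $(0,\pi)$. Then $(|u|^2\varphi')'=2\Delta'|u|^2\sin\varphi\ge0$, which implies $\varphi'\le0$ and $\varphi\le\varphi_0$.

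With $N(x)=\exp(-2\int_0^x\Delta)$, Eqs.~\eqref{phibound}, \eqref{rbound}, and \eqref{Xrho} now yield
\begin{equation}\label{Xbounds}
X(x,i\sin\beta)\ge2N\cos(2.1\beta)>0,\qquad X(x,\sinh\tau)\le2N\cosh(2.1\tau).
\end{equation}
For $0\le\beta\le\alpha_c$ and $0\le\tau\le1/2$, the function $e^{2x\cosh\theta}X$ is positive and has a positive limit as $x\to\infty$. By Volterra iteration it depends continuously on $\Delta-1\in L^1$, uniformly in $x$ and $\theta$. Hence Eq.~\eqref{Xbounds} persists on these ranges for $h$ near $h_0$, with the same $N$, up to factors that tend uniformly to one.

If such an $h$ is at most $1/2$, both terms of Eq.~\eqref{slope} are nonnegative and the second is positive. If $h>1/2$, then $\alpha>\pi/6$. Since $\cos^2\beta\ge1-2\beta/\pi$ for $\beta\le\pi/4$, the first term is at least
\begin{equation}
\frac{4N}\pi\int_0^{\pi/6}\cos(2.1\beta)\,d\beta>0.53N .
\end{equation}
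The negative part of the second term has magnitude at most
\begin{equation}
\frac N{\pi^2}\cosh^2(0.5)\cosh(1.05)<0.21N .
\end{equation}
The margin absorbs the factors close to one. Thus $\Delta'>0$ for all $x>0$ and all $h$ near $h_0$. It follows that $\mathcal H=[0,h_c]$ and that the increase is strict.

Finally, $\Delta$ is monotonic, so Karamata's Tauberian theorem~\cite{BGT} applies to Eqs.~\eqref{rlarge} and \eqref{Laplace}. It gives Eq.~\eqref{edge}.

\end{document}
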